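# Destroying a Lagrangian torus with four harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of L. Wang's theorem on the destruction of a Lagrangian torus of given frequency by a small trigonometric polynomial. The potential is explicit and has four harmonics. The proof uses neither action-minimizing curves nor approximation theory. It also improves the bound on the degree, to an exponent that is optimal for almost every frequency.

## 1. Introduction

Let $d\ge2$, $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ and $H(x,y)=\frac12|y|^2+P(x)$. An *invariant graph* is a flow-invariant Lipschitz Lagrangian graph
$$\{y=\nabla S(x)\},\qquad S(x)=c\cdot x+u(x),\quad u\in C^{1,1}(\mathbb T^d).$$
It is a *Lagrangian torus with rotation vector* $\omega$ if every lifted orbit on it satisfies $x(t)/t\to\omega$. We say that $P$ *destroys* $\omega$ if no invariant graph contains even one such orbit. The degree of a trigonometric polynomial is the largest Euclidean norm of its frequencies.

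A vector $\omega$ is *$\tau$-well approximable* if $|k\cdot\omega|\le C|k|^{-(d-1+\tau)}$ for some $C$ and infinitely many $k\in\mathbb Z^d$. It is *resonant* if $k\cdot\omega=0$ for some $k\neq0$. A non-resonant vector is *Liouville* if it is $\tau$-well approximable for every $\tau$, and *Diophantine* otherwise. In the latter case its *exponent* is the infimum of the $\beta$ for which $\inf_{k\ne0}|k|^\beta|k\cdot\omega|>0$.

### Known results

By KAM theory, a torus of exponent $d-1+\tau$ survives perturbations that are small in $C^r$ with $r>2d+2\tau$ [Pö, S]. See [Pa] for a recent result near the endpoint.

In the other direction, Herman [H] and Mather [Ma] destroyed invariant circles of twist maps. Bessi [B] destroyed tori with exponentially well approximable frequency by analytic perturbations, and [BF] extends this to Gevrey classes. Cheng and Wang [CW] destroyed any given torus by a smooth perturbation small in $C^r$, $r<2d$.

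Wang's main theorem [W] states that the torus can be destroyed by a trigonometric polynomial of size $\epsilon$ and degree $N$:

1. in $C^r$, $r<2d+2\tau$, if $\omega$ is $\tau$-well approximable;
2. with $N=O(\epsilon^{-(d+\tau+1)/(2d+2\tau-r)})$, if $\omega$ has exponent $d-1+\tau$;
3. in $C^\infty$ with $N=O(\epsilon^{-1/2})$, if $\omega$ is Liouville.

The only proof I know of is the one in [W]. It builds the potential by Jackson approximation of a bump function and Bernstein's inequality. It then performs two surgeries on action-minimizing curves, using Herman's minimality theorem, an estimate of Bernstein and Katok, and the pendulum action estimates of [CW].

### What is new

**Theorem 1.** *Let $\tau\ge0$ and $0\le r<2d+2\tau$.*

1. *If $\omega$ is $\tau$-well approximable, then for every $\epsilon>0$ some trigonometric polynomial $P$ with $\|P\|_{C^r}\le\epsilon$ destroys $\omega$.*
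2. *If $\omega$ has Diophantine exponent $d-1+\tau$, it is destroyed by trigonometric polynomials $P_n$ with $\epsilon_n:=\|P_n\|_{C^r}\to0$ and*
$$\deg P_n\le\epsilon_n^{-\frac{1+\tau}{2d+2\tau-r}-o(1)}.$$
*In particular $\deg P_n=O\big(\epsilon_n^{-(d+\tau+1)/(2d+2\tau-r)}\big)$.*
3. *If $\omega$ is Liouville, it is destroyed by trigonometric polynomials $P_n$ of degree $N_n\to\infty$ with $\|P_n\|_{C^s}=O(N_n^{-A})$ for all $s$ and $A$. In particular, if $\epsilon_n$ is defined by $N_n=\epsilon_n^{-1/2}$, then $P_n/\epsilon_n\to0$ in $C^\infty$.*

The main contribution is the proof, in Sections 2–4. Apart from real-variable calculus, it needs only Parseval's identity and Dirichlet's approximation theorem.

The idea is as follows. We place a weak pendulum at a near-resonance $k$. A much weaker coupling makes some orbits gain energy, so that they pass the top of the pendulum quickly. On an invariant graph the motion reduces to a planar flow, whose orbits cannot cross. The fast orbits therefore push all the others ahead of them, and none can rotate as slowly as $k\cdot\omega$.

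The shape of the potential is that of Arnold's example [A], which Bessi [B] brought to this problem. The energy gain is the classical Poincaré–Melnikov integral.

**On the reading of Wang's statement.** As in Wang's proof, the degree bounds hold along a sequence $\epsilon_n\to0$. In (3), size $O(\epsilon)$ in $C^\infty$ means size $O(\epsilon)$ in every $C^s$ norm. Read literally, the wording of [W] could ask for (2) for *every* small $\epsilon$, and it measures the size in (3) by the metric
$$\|P\|_{C^\infty}=\sum_j2^{-j}\arctan\|P\|_{C^j}.$$
Section 5 shows that the degree bounds are false in general under either of these readings. It also shows that for $\tau=0$ our bound holds for every small $\epsilon$ and has the optimal exponent. Optimality of the degree was left open in [W]. Section 5 is not used in the proof of Theorem 1.

## 2. Two lemmas

On an invariant graph, orbits solve the Lipschitz equation $\dot x=\nabla S(x)$. Invariance gives $D^2S\,\nabla S=-\nabla P$ almost everywhere, so $\frac12|\nabla S|^2+P$ is constant.

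The first lemma is a directional form of the standard semiconcavity estimate. Its proof is the tripling of variables familiar from viscosity solutions.

**Lemma 2.** *Let $S\in C^1$ be a linear function plus a function periodic under a full lattice. Suppose $\frac12|\nabla S|^2=E+U$ with $E$ constant and $U\in C^2$. If $v$ is a unit vector and $\partial_v^2U\le\Lambda^2$ with $\Lambda\ge0$, then $\partial_vS$ is $\Lambda$-Lipschitz on every line parallel to $v$.*

*Proof.* The function $g(x,s)=S(x+sv)+S(x-sv)-2S(x)$ is bounded, and periodic in $x$. Fix $L>\Lambda$ and a sign. Then $\pm g-Ls^2$ attains its maximum at some $(x,s)$. There the vectors $p_\pm=\nabla S(x\pm sv)$ and $p=\nabla S(x)$ satisfy
$$p_++p_-=2p,\qquad |(p_+-p_-)\cdot v|=2L|s|.$$
By the parallelogram law,
$$L^2s^2\le\tfrac14|p_+-p_-|^2=\tfrac12|p_+|^2+\tfrac12|p_-|^2-|p|^2=U(x+sv)+U(x-sv)-2U(x)\le\Lambda^2s^2 .$$
So $s=0$ and the maximum is $0$. Letting $L\downarrow\Lambda$ gives $|g|\le\Lambda s^2$. Hence both functions $s\mapsto\frac12\Lambda s^2\pm S(x+sv)$ are convex, which is the claim. ∎

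The separatrix of the pendulum $\ddot q=\sin q$ is $\dot q=2\sin(q/2)$, $0<q<2\pi$. Time along it is $T(q)=\log\tan(q/4)$, with $T(\pi)=0$ and $T'=1/(2\sin(q/2))$. For real $m$ and $\sigma$ put
$$M(m,\sigma)=\int_0^{2\pi}\sin(q/2)\,e^{i(mq+\sigma T(q))}\,dq .$$

**Lemma 3.** *Let $\sigma\ge1$.*

*(a) Every coset of $\mathbb Z$ in $\mathbb R$ contains an $m$ with $|m|\le2\sigma$ and $|M(m,\sigma)|\ge\sigma^{-1/2}$.*

*(b) $M(0,\sigma)\ge e^{-2\sigma}$.*

*Proof.* (a) The function $f=\sin(q/2)e^{i\sigma T}$ vanishes at $0$ and $2\pi$, and $|f'|=\frac12|\cos(q/2)+i\sigma|\le\sigma$. As $m$ runs through the coset, the functions $e^{imq}$ form an orthogonal basis of $L^2(0,2\pi)$. Parseval's identity for $f$ and $f'$ gives
$$\sum|M|^2=2\pi^2,\qquad \sum m^2|M|^2\le4\pi^2\sigma^2.$$
So the terms with $|m|\le2\sigma$ contribute at least $\pi^2$ to the first sum. There are at most $5\sigma$ of them.

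(b) Substituting $t=T(q)$ gives the standard integral
$$M(0,\sigma)=2\int_{\mathbb R}\frac{e^{i\sigma t}}{\cosh^2t}\,dt=\frac{2\pi\sigma}{\sinh(\pi\sigma/2)}\ge e^{-2\sigma}.\qquad∎$$

## 3. The criterion

**Proposition 4.** *There is an absolute constant $C_0$ with the following property. Let $k,l\in\mathbb Z^d$ be linearly independent, with $k$ primitive. Write $l=mk+l^\perp$ with $l^\perp\perp k$. Assume that $k\cdot\omega>0$, or that $k\cdot\omega=m=0$. Let $\lambda>0$ and $R\ge C_0$, put $\sigma=l^\perp\cdot\omega/\lambda$, and suppose that*
$$\sigma\ge1,\qquad \sigma|k|^2|l|^2\le R,\qquad |M(m,\sigma)|\ge\frac1R,\qquad \lambda\ge C_0\,(k\cdot\omega)\log R. \tag{1}$$
*Then $\omega$ is destroyed by*
$$P(x)=-\frac{\lambda^2}{|k|^2}\,(1-\cos k\cdot x)\,(1+\mu\cos l\cdot x),\qquad\mu=R^{-32}. \tag{2}$$

*Proof.* Suppose that an invariant graph $y=\nabla S$ carries an orbit with rotation vector $\omega$. All constants in $O(\cdot)$ below are absolute, and $R$ is large.

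**Step 0. Reduction to the plane.** Put
$$\kappa=|l^\perp|/|k|,\qquad q=k\cdot x,\qquad z=l^\perp\cdot x/\kappa .$$
The gradients of $q$ and $z$ are orthogonal and have length $|k|$, and $l\cdot x=mq+\kappa z$.

Apply Lemma 2 with $\Lambda=0$ in the directions orthogonal to $k$ and $l$. In these directions the periodic part of $S$ is affine, hence constant. Thus $S=\lambda|k|^{-2}\tilde S(q,z)+c'\cdot x$ with $c'\perp k,l$. With $\lambda t$ as the new time, the motion on the graph satisfies
$$(\dot q,\dot z)=\nabla\tilde S,\qquad \tfrac12|\nabla\tilde S|^2=E+U,\qquad \ddot q=U_q,$$
where
$$U=W+\mu G,\qquad W=1-\cos q,\qquad G=W\cos(mq+\kappa z).$$
We regard $\dot q$ and $\dot z$ as Lipschitz functions on the $(q,z)$-plane. One orbit has mean velocity $(\rho,b)$, where $\rho=k\cdot\omega/\lambda$ and $b=\sigma/\kappa$.

The planar system is periodic under the image of $2\pi\mathbb Z^d$. Since $k$ is primitive, some period has the form $(2\pi,*)$. The integer vector $|k|^2l^\perp$ gives a period $(0,Z)$ with
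$$\kappa Z=2\pi|k|^2|l^\perp|^2\le2\pi R.$$
As $|k|^2|l^\perp|^2$ is a positive integer, $\kappa\ge|k|^{-2}$. So (1) shows that $|m|$, $\kappa$, $b$ and $1/b$ are all at most $R$. In particular
$$|G_q|\le2R\,\operatorname{dist}(q,2\pi\mathbb Z),\qquad |G_{qz}|\le3R^2. \tag{3}$$

**Step 1. Both coordinates are monotone.** On each line $q=\text{const}$, the function $\dot z=\tilde S_z$ is $Z$-periodic, with mean independent of $q$. Since $U_{zz}\le2\mu\kappa^2$, Lemma 2 shows that it is $\kappa\sqrt{2\mu}$-Lipschitz there. Its oscillation over the plane is therefore $O(R\sqrt\mu)$. Its average along one orbit is $b$, so
$$\dot z=b+O(R^{-15})=b\,(1+O(R^{-14}))\quad\text{everywhere.} \tag{4}$$
It follows that the pendulum energy
$$h=\tfrac12\dot q^2-W=E+\mu G-\tfrac12\dot z^2$$
has oscillation $O(R^{-14})$ over the plane.

On $q=0$ we have $h\ge0$. Hence $\dot q\ne0$ on the band $1\le q\le2\pi-1$. By periodicity, $\dot q$ has the same sign on all $2\pi$-translates of this band. If the sign is negative, then $\rho\le0$, so $\rho=m=0$ and we may replace $q$ by $-q$. We may thus assume that it is positive.

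In fact $\dot q>0$ whenever $q\notin2\pi\mathbb Z$. By (3), $\ddot q$ has the sign of $q$ for $0<|q|\le1$. So an orbit with $\dot q\le0$ at a point of $0<q<1$, followed backwards, would reach $q=1$ with $\dot q<0$. Likewise, from $-1<q<0$ it would reach $q=-1$ forwards with $\dot q<0$. Both are impossible.

**Step 2. Some orbits are fast.** Write $M=M(m,\sigma)$, and call $z_0$ *favourable* if $e^{i\kappa z_0}M=i|M|$. Favourable values are spaced $2\pi/\kappa$ apart. We claim that the orbit through such a point $(\pi,z_0)$ reaches $q=3\pi$ in time $O(\log R)$.

By Step 1 and periodicity in $z$, this orbit traces a graph $z(q)$ over $0<q<2\pi$. Along it, $dh/dq=\mu G_q$. So $h$ has limits $h_0$ at $q=0$ and $h_1$ at $q=2\pi$. They are nonnegative because $W$ vanishes there. Thus
$$h_1\ge\mu\int_0^{2\pi}G_q(q,z(q))\,dq. \tag{5}$$

We show that $h_1\ge\mu/(2R)$. We may assume $h_1\le\mu$, and then $h=O(R^{-14})$ everywhere. For $R^{-3}\le q\le2\pi-R^{-3}$ this gives $\dot q=2\sin(q/2)\,(1+O(R^{-8}))$. By (4),
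$$z'(q)=bT'(q)\,(1+O(R^{-8}))=bT'(q)+O(R^{-4}).$$
So $z(q)=z_0+bT(q)+O(R^{-4})$ on this interval.

Now replace $z(q)$ by $z_0+bT(q)$ in (5). By (3), the integral changes by $O(R^2\cdot R^{-4})$ on this interval, and by $O(R\cdot R^{-3})$ outside it. Since $G$ vanishes at $q=0$ and $q=2\pi$, the new integral is
$$\int_0^{2\pi}G_q\,dq=-\int_0^{2\pi}bT'G_z\,dq=\sigma\int_0^{2\pi}\sin\tfrac q2\,\sin\big(mq+\kappa z_0+\sigma T\big)\,dq=\sigma|M|\ge\frac1R .$$
Hence $h_1\ge\mu\,(R^{-1}-O(R^{-2}))\ge\mu/(2R)$.

Put $s=q-2\pi$. For $|s|\le\pi$ we have $W\ge s^2/5$, and (3) gives $h\ge h_1-R\mu s^2$ along the orbit. Therefore
$$\dot q^2\ge R^{-33}+s^2/4.$$
This holds first for $s<0$, so the orbit crosses $q=2\pi$, and then also for $s\ge0$. The time from $\pi$ to $3\pi$ is at most
$$\int_{-\pi}^{\pi}(R^{-33}+s^2/4)^{-1/2}\,ds=O(\log R).$$

**Step 3. All orbits are fast.** By Step 1, every orbit is the graph of a nondecreasing function $q(z)$, $z\in\mathbb R$. Distinct orbits do not meet.

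Suppose an orbit has $q(z_1)\ge\pi$. Choose a favourable $z_0\in[z_1,z_1+2\pi/\kappa]$. The orbit lies on or above the fast orbit through $(\pi,z_0)$. By Step 2 and (4), $q(z_1+D)\ge3\pi$ for a fixed
$$D=2\pi/\kappa+O(b\log R)=O(b\log R).$$
Here we used $1/\kappa=b/\sigma\le b$.

By periodicity, the same argument applies at every odd multiple of $\pi$. Iterating it along the orbit of mean velocity $(\rho,b)$ gives $\rho/b\ge2\pi/D$. So $\rho\log R$ is at least a positive absolute constant. For $C_0$ large, this contradicts the last inequality in (1). ∎

## 4. Proof of Theorem 1

It remains to choose $k,l,\lambda,R$. Constants may now depend on $d$, $\omega$ and the order of differentiability. The potential (2) satisfies
$$\deg P\le|k|+|l|,\qquad \|P\|_{C^s}\le C\lambda^2|k|^{-2}\big(|k|^s+\mu(|k|+|l|)^s\big). \tag{6}$$

Let $\omega$ be non-resonant for now. Dirichlet's theorem gives, for each $Q\ge1$, an integer vector $w$ with $0<|w|\le Q$ and $|w\cdot\omega|\le CQ^{1-d}$.

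Call $k$ a *best approximation* if it minimizes $|k\cdot\omega|$ among the nonzero integer vectors of some ball centred at $0$. Such a $k$ is primitive. We choose its sign so that $\delta:=k\cdot\omega>0$, and we have $\delta\le C|k|^{1-d}$. If an inequality $|k\cdot\omega|\le C|k|^{-\beta}$ with $\beta>0$ has infinitely many solutions, then infinitely many are best approximations: replace each solution by a minimizer in the ball of the same radius. Below, $k$ is a best approximation with $|k|$ large.

**Parts (1) and (2).** Put $R=\delta^{-8-r}$ and $\lambda=C_0\delta\log R$. Dirichlet's theorem and the minimality of $\delta$ give an integer vector $w$ with $|w|\le|k|/2$ and $\delta\le w\cdot\omega\le C|k|^{1-d}$. Its component orthogonal to $k$ satisfies
$$\delta/2\le w^\perp\cdot\omega\le C|k|^{1-d}.$$
Let $j=\lceil2\lambda/\delta\rceil$. All vectors $l\in jw+\mathbb Zk$ have the same $\sigma=j\,w^\perp\cdot\omega/\lambda$, and
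$$1\le\sigma\le C|k|^{1-d}/\delta.$$
By Lemma 3(a), one of them has $|m|\le2\sigma$ and $|M|\ge\sigma^{-1/2}$. For this one, $|l|\le(2\sigma+j)|k|$.

The quantities $\sigma$, $|k|$ and $|l|$ are all $O(\delta^{-1}\log\frac1\delta)$, so the conditions (1) hold. Thus $P$ destroys $\omega$, and (6) gives
$$\|P\|_{C^r}\le C|k|^{r-2}\,\delta^2\log^2\tfrac1\delta,\qquad \deg P\le C|k|^{2-d}\,\delta^{-1}\log\tfrac1\delta. \tag{7}$$

If $\omega$ is $\tau$-well approximable, take $|k|\to\infty$ with $\delta\le C|k|^{-(d-1+\tau)}$. Then $\|P\|_{C^r}\le C|k|^{r-2d-2\tau}\log^2|k|\to0$. This proves part (1) for non-resonant $\omega$.

If $\omega$ has exponent $d-1+\tau$, take $|k|\to\infty$ with $\delta=|k|^{-(d-1+\tau)+o(1)}$. Then (7) reads
$$\|P\|_{C^r}\le|k|^{-(2d+2\tau-r)+o(1)},\qquad \deg P\le|k|^{1+\tau+o(1)}.$$
This proves part (2).

**Part (3).** Let $e_1,\dots,e_d$ be the standard basis. Since
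$$\sum_{i<j}(k_i\omega_j-k_j\omega_i)^2=|k|^2|\omega|^2-\delta^2,$$
one of the vectors $l=\pm(k_ie_j-k_je_i)$ has $l\cdot\omega\ge|k|/C$. It satisfies $m=0$ and $|l|\le|k|$. Put
$$\lambda^2=2C_0\,\delta\;l\cdot\omega,\qquad R=e^{2\sigma}.$$
Then $\lambda=C_0\delta\log R$ and $\sigma^2=l\cdot\omega/(2C_0\delta)\ge|k|/C$. Together with Lemma 3(b), this gives the conditions (1). So $P$ destroys $\omega$, and
$$|k|\le\deg P\le2|k|,\qquad \|P\|_{C^s}\le C_s\,\delta\,|k|^{s-1}\quad\text{for every }s.$$
For Liouville $\omega$, take $|k|\to\infty$ with $\delta$ decaying faster than every power of $|k|$. This proves part (3).

**Part (1) for resonant vectors.** If $\omega\neq0$ is resonant, fix a primitive $k$ with $k\cdot\omega=0$. Take $l$ and $R=e^{2\sigma}$ as in part (3), and let $\lambda\to0$. The conditions (1) hold for small $\lambda$, and $P\to0$ in $C^\infty$.

If $\omega=0$, take $P=-a\prod_i(1-\cos x_i)$ with any $a>0$. Along an orbit on an invariant graph, $\frac d{dt}S=|\nabla S|^2$. So an orbit with rotation vector $0$ forces $\min|\nabla S|=0$, and therefore $\frac12|\nabla S|^2=-P$. Then $S$ is constant on the boundary of $[0,2\pi]^d$ and has no critical point inside, which is impossible. ∎

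## 5. Complements on the degree

This section uses the KAM theorem. For $\gamma>0$ and $\beta>d-1$, let $\mathcal D(\gamma,\beta)$ be the set of $\omega$ with $|k\cdot\omega|\ge\gamma|k|^{-\beta}$ for all $k\ne0$. Call a smooth $P$ *good for* $\omega$ if $H$ has a smooth Lagrangian torus with rotation vector $\omega$ on which the flow is smoothly conjugate to a linear flow.

**KAM theorem** ([S]; see also [SZ]).

* **(K1)** If $\omega\in\mathcal D(\gamma,\beta)$ and $s>2\beta+2$, then $H$ has a Lagrangian torus with rotation vector $\omega$ whenever $\|P\|_{C^s}$ is small enough.
* **(K2)** The pairs $(P,\omega)$ with $P$ good for $\omega$ form an open subset of $C^\infty(\mathbb T^d)\times\mathcal D(\gamma,\beta)$. This holds already for the $C^{s(\beta)}$ topology on $P$, for some finite $s(\beta)\ge2$ depending only on $\beta$ and $d$.

Statement (K2) is the existence and regularity theorem of [S], applied in symplectic coordinates that straighten the given torus. Its constants are locally uniform in $\omega\in\mathcal D(\gamma,\beta)$, and non-degeneracy follows from convexity in $y$.

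**Corollary 5.** *Let $\omega$ have exponent $d-1$, as almost every vector does, and let $0\le r<2d$. The least degree of a trigonometric polynomial with $\|P\|_{C^r}\le\epsilon$ that destroys $\omega$ is $\epsilon^{-1/(2d-r)+o(1)}$ as $\epsilon\to0$.*

*Proof.* For any large $Q$, let $k$ minimize $|k\cdot\omega|$ over $0<|k|\le Q$. Then $|k|^{1-d-o(1)}\le\delta\le CQ^{1-d}$, so $|k|=Q^{1-o(1)}$. Now (7) gives norm at most $Q^{r-2d+o(1)}$ and degree at most $Q^{1+o(1)}$. This is the upper bound.

Conversely, suppose that $P$ has degree $N$ and destroys $\omega$. For every $s>2d$, (K1) and Bernstein's inequality give
$$0<c_s\le\|P\|_{C^s}\le CN^{s-r}\|P\|_{C^r}.$$
This is the lower bound. ∎

Finally we justify the remark on the reading of Wang's statement.

**Proposition 6.** *Let $d=2$.*

*(i) There is $r_0$ such that, for every integer $\tau\ge1$, there are a vector $\omega$ of exponent $1+\tau$ and a sequence $\epsilon_n\to0$ with the following property. If $\|P\|_{C^{r_0}}\le\epsilon_n$ and $\deg P\le e^{1/\epsilon_n}$, then $H$ has a Lagrangian torus with rotation vector $\omega$.*

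*(ii) There is a Liouville vector $\omega$ such that the same conclusion holds whenever $\epsilon$ is small, $\|P\|_{C^\infty}\le\epsilon$ and $\deg P\le e^{1/\epsilon}$.*

By (i) with $4+2\tau>r_0$, no polynomial degree bound in part (2) can hold for all small $\epsilon$ in general. By (ii), no polynomial bound in terms of the arctan metric holds for all Liouville vectors, even along a sequence.

*Proof.* Put $\tau_n=\tau$ in case (i) and $\tau_n=n$ in case (ii). Let $\omega=(1,\alpha)$, where $\alpha=[0;a_1,a_2,\dots]$ has convergent denominators $Q_j$. We take all partial quotients equal to $1$, except
$$a_{j_n+1}=Q_{j_n}^{\tau_n}$$
at indices $j_1<j_2<\cdots$ to be chosen. Then $\omega$ has exponent $1+\tau$ in case (i) and is Liouville in case (ii).

Define $\omega_n$ in the same way, but with only the first $n$ exceptions. The standard bound $\operatorname{dist}(Q_j\alpha,\mathbb Z)>1/(Q_j+Q_{j+1})$ and the best approximation property of convergents show that $\omega_n\in\mathcal D(\frac13,1+\tau_n)$, whatever the indices are. Also $\omega_{n+1}\to\omega_n$ as $j_{n+1}\to\infty$. By (K2), a compact set of potentials that are good for $\omega_n$ remains good for $\omega_{n+1}$ once $j_{n+1}$ is large.

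We define compact sets $\mathcal K_n$ of potentials good for $\omega_n$, using (K2) at $P=0$. All $\epsilon_n$ are taken small.

* In case (i), $\omega_n$ has bounded partial quotients, so it lies in some $\mathcal D(\gamma_n,2)$. Put $r_0=s(2)$ and $\mathcal K_n=\{\|P\|_{C^{r_0}}\le\epsilon_n,\ \deg P\le e^{1/\epsilon_n}\}$, with $\epsilon_n<1/n$ small enough.
* In case (ii), use compactness to fix in advance $\epsilon_n\downarrow0$ such that every $P$ with $\|P\|_{C^\infty}\le\epsilon_n$ is good for all vectors of norm at most $2$ in $\mathcal D(\frac13,1+n)$. Put $\mathcal K_n=\{\|P\|_{C^\infty}\le\epsilon_n,\ \deg P\le e^{1/\epsilon_{n+1}}\}$.

Inductively choose $j_{n+1}$ so large that $\mathcal K_1\cup\dots\cup\mathcal K_n$ remains good for $\omega_{n+1}$.

Every $P$ in the statement lies in some $\mathcal K_i$. It therefore has tori $y=v_n(x)$ with rotation vectors $\omega_n$ for all $n\ge i$. Since $\|P\|_{C^2}$ is small, Lemma 2 makes $Dv_n$ uniformly small. As $\omega_n$ is an average of values of $v_n$, we get $|v_n-\omega_n|\le\frac12$.

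A subsequence of the $v_n$ converges uniformly to an invariant graph. A weak limit of invariant probability measures gives an invariant measure on it with mean velocity $(1,\alpha)$. The return map to $x_1=0$ is a circle homeomorphism with irrational rotation number $\alpha$, so the flow on the graph is uniquely ergodic. Hence every orbit on it has rotation vector $\omega$. ∎
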